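\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Rigidity of the cigar under $\Ric\geq 0$]{Rigidity of the cigar among gradient steady Ricci solitons with non-negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete gradient steady Ricci soliton with $\Ric\geq 0$ which is not Ricci flat. We prove that if the scalar curvature $S$ is integrable, or more generally if $\liminf_{r\to\infty}r^{-\alpha}\int_{B_r}S<\infty$ for some $\alpha<1/2$, then $M$ is a flat bundle of cigar solitons over a compact Ricci flat manifold. Neither a K\"ahler structure nor a bound on the full curvature tensor is assumed. The optimal condition $\liminf_{r\to\infty}r^{-1}\int_{B_r}S=0$ suffices in real dimension four. It also suffices in any dimension if, near infinity, $2|\Ric|^2\leq S^2$ or the sectional curvature is at least $-C(S+r^{-1})$. We also obtain a gap theorem for the pointwise decay of $S$.
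\end{abstract}

\maketitle

\section{Introduction}

A gradient steady Ricci soliton is a Riemannian manifold $(M^m,g)$ with a smooth function $f$ satisfying
\be\label{soliton}
\Ric+\na^2f=0.
\ee
Such metrics evolve by diffeomorphisms under the Ricci flow and serve as models for its singularities \cite{Hamilton}. The simplest complete example which is not Ricci flat is Hamilton's cigar
$$\Sigma=\Big(\R^2,\ ds^2+4\tanh^2\big(\tfrac s2\big)d\theta^2\Big).$$
It gives examples in every dimension. Let $N$ be a simply connected complete Ricci flat manifold, and let a group $\Gamma$ act on $N$ by isometries, freely, properly discontinuously and cocompactly. Let $\Gamma$ act on $\Sigma$ through a homomorphism to $O(2)$. We call $(\Sigma\times N)/\Gamma$ a \emph{cigar bundle}. By \cite{CheegerGromoll}, $N=\R^l\times Q$ with $Q$ compact. A cigar bundle has $\Ric\geq0$ and linear volume growth, and its scalar curvature $S$ decays exponentially.

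Deruelle \cite{Deruelle} initiated the study of steady solitons with $S\in L^1$. His rigidity theorem was extended by Catino, Mastrolia and Monticelli \cite{CMM}, and by a different method by Munteanu, Sung and Wang \cite{MSW}, to solitons with
\be\label{weak}
\liminf_{r\to\infty}\frac1r\int_{B_r}S=0.
\ee
Here and below, $r$ is the distance from a fixed point $p_0$ and $B_r=B_r(p_0)$. Solitons which are not Ricci flat are scaled so that $|\na f|^2+S=1$.

\begin{thm}[\cite{Deruelle,CMM,MSW}]\label{old sec}
A complete non-flat gradient steady Ricci soliton with non-negative sectional curvature which satisfies \eqref{weak} is a quotient of $\Sigma\times\R^{m-2}$.
\end{thm}

For $\Ric\geq0$ and $S\in L^1$, Deruelle obtained a local splitting away from the critical set of $f$. He needed two more hypotheses: $|\Rm|\to0$ at infinity, and $2\Ric(\na f,\na f)\leq S|\na f|^2$. Chan settled the K\"ahler case.

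\begin{thm}[\cite{Chan}]\label{old Kahler}
A complete non Ricci flat gradient steady K\"ahler Ricci soliton with $\Ric\geq0$ which satisfies \eqref{weak} is a quotient of $\Sigma\times\C^l\times Q$, where $Q$ is compact, simply connected, K\"ahler and Ricci flat.
\end{thm}

Our main result dispenses with the K\"ahler structure.

\begin{thm}\label{main}
Let $(M^m,g,f)$ be a complete non Ricci flat gradient steady Ricci soliton with $\Ric\geq0$. Then $M$ is a cigar bundle in each of the following two cases.
\begin{enumerate}
\item[(I)] For some $\alpha<\frac12$,
$$\liminf_{r\to\infty}\frac1{r^\alpha}\int_{B_r}S<\infty.$$
\item[(II)] Condition \eqref{weak} holds, together with one of the following:
\begin{enumerate}
\item[(a)] $m\leq4$;
\item[(b)] $2|\Ric|^2\leq S^2$ outside a compact set;
\item[(c)] for some constant $C$, the sectional curvature is at least $-C(S+r^{-1})$ outside a compact set.
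\end{enumerate}
\end{enumerate}
\end{thm}

Part (I) classifies all steady solitons with $\Ric\geq0$ and $0\not\equiv S\in L^1$. It removes both extra hypotheses from Deruelle's local splitting theorem and makes the splitting global. Part (II)(a) says that in real dimension four Theorem \ref{old Kahler} holds without the K\"ahler assumption. On a K\"ahler manifold the Ricci eigenvalues come in pairs, so $\Ric\geq0$ implies (b) everywhere. Moreover the kernel of $\Ric$ is complex, so the factor $N$ is K\"ahler. Thus (II)(b) contains Theorem \ref{old Kahler}, while (II)(c) contains Theorem \ref{old sec}.

Condition \eqref{weak} is optimal in (II): on the product of the three dimensional Bryant soliton with a flat torus, $\int_{B_r}S$ grows linearly. The hypothesis $\Ric\geq0$ cannot be dropped from (I), in view of the asymptotically cylindrical solitons of Sch\"afer \cite{Schafer}.

\begin{remark}
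We do not claim that the exponent $\frac12$ is optimal. We have not been able to decide whether $\Ric\geq0$ and \eqref{weak} alone suffice when $m\geq5$.
\end{remark}

The proofs of Theorems \ref{old sec} and \ref{old Kahler} use the inequality $2\Ric\leq Sg$, which gives a sign to the right hand side of
$$\dv(\na S-S\na f)=S^2-2|\Ric|^2.$$
Under $\Ric\geq0$ alone there is no such sign. Our starting point is that the negative part of $S^2-2|\Ric|^2$ is bounded quadratically by the vector field on the left. Consequently $\log S-f$ obeys a maximum principle away from the critical set of $f$. A second difficulty is to convert integral bounds on $S$ into pointwise ones with no control of $\Rm$. We do this with a diameter estimate and a Harnack inequality for the level sets of $f$, both based on the convexity of $-f$.

Theorem \ref{main} gives a gap in the possible volume growth.

\begin{cor}\label{volume gap}
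Let $(M^m,g,f)$ be a complete non Ricci flat gradient steady Ricci soliton with $\Ric\geq0$ which is not a cigar bundle. Then for each $\varepsilon>0$ we have $V(B_r)\geq r^{3/2-\varepsilon}$ for all large $r$. If one of {\rm(a), (b), (c)} holds, then $V(B_r)\geq cr^2$ for some $c>0$ and all large $r$.
\end{cor}

We turn to pointwise decay. Improving results of \cite{MSW} and of Deng and Zhu \cite{DZ2}, Chan \cite{Chan} showed that $\limsup rS<1$ forces a cigar factor if the sectional curvature is non-negative, or if $g$ is K\"ahler with $\Ric\geq0$. Alternatives between linear and exponential decay were proved in \cite{Chan2,ChanZhu}, in dimension four or under assumptions on $\Rm$. Recently Hsiao \cite{Hsiao} showed that a steady soliton is asymptotic to a Ricci flat cylinder if $f$ is proper and $|\Ric|\leq h(r)$, with $h$ non-increasing and integrable. The next theorem identifies all such solitons with $\Ric\geq0$, and it contains the two results of \cite{Chan} just mentioned.

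\begin{thm}\label{pointwise}
Let $(M^m,g,f)$ be a complete non Ricci flat gradient steady Ricci soliton with $\Ric\geq0$, and let $\kappa_0=\limsup_{r\to\infty}2|\Ric|^2/S^2\in[\frac2m,2]$. If
$$\liminf_{r\to\infty}\Big(r\max_{\partial B_r}S\Big)<\frac1{\kappa_0},$$
and in particular if this lower limit is less than $\frac12$, then $M$ is a cigar bundle.
\end{thm}

The inequality must be strict, since the Bryant soliton of dimension $k+1\geq3$ has $\kappa_0=2/k$ and $rS\to k/2$.

Section 2 fixes notation and collects consequences of convexity. Section 3 contains the maximum principle arguments, and derives Theorem \ref{main} from three statements about the level sets of $f$. These statements are established in Section 4. Corollary \ref{volume gap} and Theorem \ref{pointwise} are proved in Section 5.

\section{Preliminaries and notations}

From now on $(M^m,g,f)$ is a connected, complete, non Ricci flat gradient steady Ricci soliton with $\Ric\geq0$. The letters $c$ and $C$ denote positive constants which may depend on the soliton and may change from line to line. Put
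$$u=-f,\qquad \cL=\Delta+\na_{\na u}.$$
We use the standard facts (see \cite{Hamilton,Chow}) that $S>0$ and
\be\label{ids}
\na^2u=\Ric,\quad \Delta u=S,\quad |\na u|^2+S=1,\quad \na S=-2\Ric(\na u),
\ee
\be\label{evol}
\cL u=1,\qquad \cL S=-2|\Ric|^2,\qquad \cL R_{ij}=-2R_{ikjl}R_{kl}.
\ee
In particular $M$ is non-compact. Since $\Ric\geq0$, we have $|\Ric|\leq S$ and $|\na\log S|\leq2$. The function $u$ is convex, so
\be\label{convex}
u(x)-u(y)\leq|\na u|(x)\,d(x,y).
\ee
The critical set $Z=\{\na u=0\}=\{S=1\}$ is the set of minima of $u$. It is convex, and it has no interior because $\Delta u>0$. If $Z\neq\emptyset$ we normalize $\min u=0$. On $M\setminus Z$ we write
$$\omega=\frac S{|\na u|^2}=\frac1{|\na u|^2}-1.$$

Let $\Phi_t$ be the flow of $\na u$. By \eqref{ids}, $S$ is non-increasing along $\Phi_t$, the Jacobian of $\Phi_t$ is $\exp\int_0^tS\circ\Phi_\tau\,d\tau$, and $\Phi_{-t}$ is $1$-Lipschitz for $t\geq0$. The flow $\psi_s$ of $\na u/|\na u|^2$ is defined on $M\setminus Z$ for all $s\geq0$, and $u\circ\psi_s=u+s$. For a vector $X$ tangent to a level set,
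\be\label{expand}
\frac{d}{ds}|d\psi_sX|^2=\frac{2\Ric(d\psi_sX,d\psi_sX)}{|\na u|^2}\geq0.
\ee

We say that $u$ is an \emph{exhaustion} if its sublevel sets are compact. By convexity along minimizing geodesics issuing from a point of $Z$, this holds if and only if $Z$ is non-empty and compact, and then
\be\label{linear}
cr-C\leq u\leq r+C.
\ee
In this case we define, for $t>0$,
$$\Lambda(t)=\max_{\{u=t\}}S,\qquad a(t)=\int_{\{u\leq t\}}S=\int_{\{u=t\}}|\na u|,$$
and we let $D(t)$ be the diameter of $\{u=t\}$ for the distance of $M$. Note that $\Lambda(t)=\max_{\{u\geq t\}}S$. The coarea formula and $1=|\na u|^2+S$ give
\be\label{a}
\frac{a'(t)}{a(t)}\geq\min_{\{u=t\}}\omega,\qquad V(\{u\leq t\})=\int_0^ta+a(t)\leq(t+1)a(t).
\ee

The first inequality in the next lemma is due to Deruelle \cite{Deruelle}. The second is in the spirit of the lower bounds for the average of $S$ in \cite{DZ1}.

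\begin{lma}\label{vol and S}
For $r\geq1$,
$$\int_{B_r}S\leq\frac mrV(B_r)\qquad\text{and}\qquad V(B_r)\leq Cr\int_{B_{Cr}}S.$$
In particular $\inf_MS=0$, and $M$ has only one end.
\end{lma}

\begin{proof}
The first inequality follows from $\Delta u=S$, $|\na u|\leq1$ and the Bishop--Gromov inequality. For the second, let $s_0=S(p_0)$ and $T=3r/s_0$. Since $u$ and $\Phi_{-T}$ are $1$-Lipschitz, for $x\in B_r$ we have
\begin{align*}
\int_0^T(1-S)(\Phi_{-t}x)\,dt&=u(x)-u(\Phi_{-T}x)\\
&\leq2r+u(p_0)-u(\Phi_{-T}p_0)\leq2r+(1-s_0)T.
\end{align*}
Hence $\int_0^TS(\Phi_{-t}x)\,dt\geq r$, and so $V(\Phi_{-T}B_r)\leq e^{-r}V(B_r)$. Therefore
$$(1-e^{-r})V(B_r)\leq\int_0^T\int_{\Phi_{-t}B_r}S\leq T\int_{B_{r+T}}S.$$
The first inequality gives $\inf S=0$. If $M$ had two ends, it would be the product of $\R$ with a compact manifold \cite{CheegerGromoll}, and $\inf S$ would be positive.
\end{proof}

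\section{Proof of Theorem \ref{main}}

Set
$$w=\log S+u,\qquad W=S\na w=S\na u-2\Ric(\na u).$$
The function $w$ is constant on the cigar. Since $0\leq\Ric\leq Sg$, we have $|W|\leq S$. The identity in the following lemma underlies the integrations by parts in \cite{MSW,Chan}. The inequality is what replaces the K\"ahler condition.

\begin{lma}\label{key}
We have $\dv W=S^2-2|\Ric|^2$ on $M$, and
\be\label{key ineq}
\dv(S\na w)\geq-\omega S|\na w|^2\quad\text{on }M\setminus Z.
\ee
\end{lma}

\begin{proof}
Since $W=\na S+S\na u$, we have $\dv W=\cL S+S^2$, which is the identity. Off $Z$ let $\nu=\na u/|\na u|$, and write $\Ric(\nu)=\lambda\nu+b$ with $b\perp\nu$. The restriction $A$ of the form $\Ric$ to $\nu^\perp$ is non-negative with trace $S-\lambda$. Hence $|A|\leq S-\lambda$, and
\begin{align*}
2|\Ric|^2-S^2&\leq2\lambda^2+4|b|^2+2(S-\lambda)^2-S^2\\
&=(S-2\lambda)^2+4|b|^2=\frac{|W|^2}{|\na u|^2}=\omega S|\na w|^2.\qedhere
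\end{align*}
\end{proof}

As in \cite{Deruelle,Chan}, the splitting will come from the fact that $\na u$ is an eigenvector of $\Ric$. In place of the complex structure we use the equation for $\Ric$ in \eqref{evol}.

\begin{prop}\label{split}
If $w$ is constant and \eqref{weak} holds, then $M$ is a cigar bundle.
\end{prop}

\begin{proof}
We have $W=0$, so $2|\Ric|^2=S^2$. In the notation above, $\lambda=S/2$, $b=0$ and $|A|=\operatorname{tr}A=S/2$. Thus $A$ has rank one. As $M\setminus Z$ is dense, $\Ric=\frac S2\Pi$ on $M$, where $\Pi$ is a smooth field of orthogonal projections of rank two and $\Pi\na u=\na u$.

We show that $\Pi$ is parallel. Work on $M\setminus Z$, with a local orthonormal frame $\nu,e$ of the image of $\Pi$ and a local orthonormal frame $X_j$ of its kernel. Since $\na_{X_j}\na u=0$ and $\na_{\na u}\na u=\frac S2\na u$,
$$\la R(X_j,\na u)\na u,X_j\ra=\big\la\na_{X_j}(\tfrac S2\na u)-\Ric([X_j,\na u]),X_j\big\ra=0.$$
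So the sectional curvatures $K(X_j,\nu)$ vanish. From $\Ric(e,e)=\Ric(\nu,\nu)$ we then get $\sum_jK(X_j,e)=0$. The tensor $\Pi^\perp=g-\Pi$ satisfies $\la\Pi,\Pi^\perp\ra=0$, $\la\na\Pi,\Pi^\perp\ra=0$ and $\la\Delta\Pi,\Pi^\perp\ra=|\na\Pi|^2$. Hence \eqref{evol} gives
$$\frac S2|\na\Pi|^2=\la\cL\Ric,\Pi^\perp\ra=-S\sum_j\big(K(X_j,\nu)+K(X_j,e)\big)=0.$$

By de Rham's theorem, the universal cover is the product of a Ricci flat manifold $N$ and a surface. The surface is a complete gradient steady soliton of positive curvature, so it is $\Sigma$ (see \cite{Chow}). The deck group $\Gamma$ preserves $\Pi$ and therefore acts on each factor. It fixes the tip of $\Sigma$, so it acts freely and properly discontinuously on $N$. Thus $M$ is a locally isometrically trivial bundle over $Z=N/\Gamma$ with fibre $\Sigma$. For $z\in Z$, the integral of $S$ over $B_{r+1}(z)$ is at least a constant times the volume of the $r$-ball about $z$ in $Z$. If $Z$ were non-compact, this volume would grow at least linearly \cite{Yau}, contrary to \eqref{weak}. (Yau's estimate is used for the same purpose in \cite{Chan}.)
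\end{proof}

The coefficient $\omega$ in \eqref{key ineq} blows up along $Z$. The next lemma deals with this.

\begin{lma}\label{tip}
If $Z\neq\emptyset$ and $w\leq0$ on $M$, then $w\equiv0$.
\end{lma}

\begin{proof}
Let $z\in Z$. Then $w(z)=0$, so $z$ is a maximum point of $w$. From $S=1-|\na u|^2$ we find that at $z$, as endomorphisms,
$$0\geq\na^2w=\Ric-2\Ric^2.$$
So every non-zero eigenvalue of $\Ric(z)$ is at least $\frac12$. The trace is $1$, so the list of non-zero eigenvalues is either $(1)$ or $(\frac12,\frac12)$.

Suppose that $\Ric(z)=e\otimes e$ for a unit vector $e$. Extend $e$ by parallel transport along the geodesics from $z$. The function $S-\Ric(e,e)$ is non-negative and vanishes at $z$. But by \eqref{evol} its Laplacian at $z$ equals $-2+2\Rm(e,e,e,e)=-2$, which is impossible. Hence the second case occurs, and $\na w$ and $\na^2w$ both vanish on $Z$. By Taylor's theorem, $|\na w|\leq C\,d(\cdot,Z)^2$ near each point of $Z$.

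On the other hand, $w\leq0$ gives $|\na u|^2\geq1-e^{-u}\geq u/2$ on $\{u\leq1\}$. If $u(x)\leq1$, the trajectory of $-\na u$ from $x$ therefore has length at most $\int_0^{u(x)}\sqrt{2/s}\,ds=\sqrt{8u(x)}$, and it converges to a point of $Z$. So $d(\cdot,Z)^2\leq16|\na u|^2$ on $\{u\leq1\}$.

It follows that the vector field $Y=\na\log S+\omega\na w$, extended by zero on $Z$, is locally bounded. By \eqref{key ineq}, $\Delta w+\la Y,\na w\ra\geq0$ off $Z$. This also holds on $Z$, where $\Delta w=0$. Hopf's strong maximum principle gives $w\equiv0$.
\end{proof}

\begin{prop}\label{rigid}
$M$ is a cigar bundle in each of the following cases:
\begin{enumerate}
\item[(i)] \eqref{weak} holds, and $2|\Ric|^2\leq S^2$ outside a compact set $K$;
\item[(ii)] $u$ is an exhaustion, and $S\leq Ce^{-u/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (ii), $S$ is integrable by \eqref{linear} and volume comparison. So \eqref{weak} holds in both cases. Let $\tau$ be any positive number if $Z\neq\emptyset$, and any real number if $Z=\emptyset$. Then $\{w\geq\tau\}$ does not meet $Z$. We claim that there is a continuous, bounded, integrable function $\eta\geq0$ on $[\tau,\infty)$ such that
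\be\label{eta}
\dv W\geq-\eta(w)S|\na w|^2\quad\text{on }\{w\geq\tau\}.
\ee
In case (i), $\dv W\geq0$ off $K$, while $\omega$ and $w$ are bounded on the compact set $K\cap\{w\geq\tau\}$. By Lemma \ref{key}, a compactly supported $\eta$ will do. In case (ii), on $\{w\geq\tau\}$ we have $u\geq w\geq\tau$, and so $\omega\leq Ce^{-w/2}/(1-\Lambda(\tau))$. This proves the claim.

Define $F(s)=0$ for $s\leq\tau$, and
$$F(s)=(1-e^{\tau-s})\exp\int_\tau^s\eta\quad\text{for }s>\tau.$$
Then $F$ is bounded and Lipschitz, and $F'-\eta F>0$ on $(\tau,\infty)$. Let $\phi\geq0$ be a Lipschitz function equal to $1$ on $B_{r/2}$ and to $0$ outside $B_r$, with $|\na\phi|\leq2/r$. Multiplying \eqref{eta} by $\phi F(w)$ and integrating, we obtain
\begin{align*}
\int_{\{w>\tau\}}\phi\,(F'-\eta F)(w)\,S|\na w|^2&\leq-\int_MF(w)\la\na\phi,W\ra\\
&\leq\frac{2\sup F}r\int_{B_r}S.
\end{align*}
By \eqref{weak}, $\na w=0$ on $\{w>\tau\}$. So $\max(w,\tau)$ is constant for every admissible $\tau$. If $Z=\emptyset$, this means that $w$ is constant. If $Z\neq\emptyset$, it means that $w\leq0$, since $w=0$ on $Z$, and then $w\equiv0$ by Lemma \ref{tip}. Now apply Proposition \ref{split}.
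\end{proof}

To reach case (ii) we use a barrier. Barriers were used to improve decay rates in \cite{MSW,Chan2,ChanZhu}. The one below needs quantitative information on a single level set only. Its hypothesis on $|\Ric|$ always holds with $\kappa=2$.

\begin{lma}\label{barrier}
Suppose that $u$ is an exhaustion, that $S\to0$ at infinity, and that $2|\Ric|^2\leq\kappa S^2$ outside a compact set. For each $k>\kappa$ there is $T_0>0$ such that
\be\label{bar}
\Lambda(s)\leq e^{-(s-T_0)/2}+\frac1{\Lambda(t)^{-1}-k(t-s+T_0)}
\ee
whenever $T_0\leq s\leq t$ and the denominator is positive.
\end{lma}

\begin{proof}
For $b\in\R$ and $s>-b/k$, put
$$E=e^{-s/2},\qquad P=(ks+b)^{-1},\qquad\sigma=E+P.$$
Then $\sigma$ is a convex decreasing bijection from $(-b/k,\infty)$ onto $(0,\infty)$, and
$$\sigma''+\sigma'+\kappa\sigma^2=-E\big(\tfrac14-\kappa E-2\kappa P\big)-P^2\big(k-\kappa-2k^2P\big).$$
This is negative wherever $\sigma\leq\varepsilon_0$, for some $\varepsilon_0>0$ depending only on $k$ and $\kappa$. Choose $T_0$ so that $S\leq\varepsilon_0$ and $2|\Ric|^2\leq\kappa S^2$ on $\{u\geq T_0\}$.

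Given $t\geq T_0$, take $b=\Lambda(t)^{-1}-kt$, and consider $H=u-\sigma^{-1}(S)$ on $\{T_0\leq u\leq t\}$. Suppose that $H$ has an interior maximum, with value $h$. Then $S\leq\sigma(u-h)$ near the maximum point, with equality at that point. There
$$-\kappa S^2\leq\cL S\leq\sigma''|\na u|^2+\sigma'\leq\sigma''+\sigma'<-\kappa S^2,$$
a contradiction. On $\{u=t\}$ we have $S\leq P(t)\leq\sigma(t)$, so $H\leq0$. Also $\sigma^{-1}(S)\geq0$ everywhere: this is clear if $b\leq0$, and if $b>0$ it follows from $\sigma(0)>1$. So $H\leq T_0$ on $\{u=T_0\}$. Hence $H\leq T_0$ throughout, which gives \eqref{bar}.
\end{proof}

\begin{prop}\label{dichotomy}
Suppose that $u$ is an exhaustion and that $2|\Ric|^2\leq\kappa S^2$ outside a compact set. Then either $M$ is a cigar bundle, or
$$\liminf_{t\to\infty}t\Lambda(t)\geq\frac1\kappa.$$
\end{prop}

\begin{proof}
Suppose that the lower limit is less than $1/\kappa$. Then $S\to0$ at infinity, because $\Lambda$ is monotone. Moreover there are $k>\kappa$ and $t_j\to\infty$ with $\Lambda(t_j)^{-1}-kt_j\to\infty$. Taking $t=t_j$ in \eqref{bar} and letting $j\to\infty$, we get $\Lambda(s)\leq e^{-(s-T_0)/2}$ for all $s\geq T_0$. Now Proposition \ref{rigid}(ii) applies.
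\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use Lemma \ref{harnack} and Propositions \ref{level} and \ref{lin growth}, which are proved in the next section. Condition \eqref{weak} holds in all cases. By Proposition \ref{level}, $u$ is an exhaustion and $S\to0$ at infinity. By \eqref{linear},
\be\label{a vs ball}
a(t)\leq\int_{B_{Ct}}S\quad\text{for }t\geq1.
\ee
Suppose that $M$ is not a cigar bundle. Proposition \ref{dichotomy} with $\kappa=2$ gives
\be\label{lower}
\liminf_{t\to\infty}t\Lambda(t)\geq\tfrac12.
\ee

\emph{Case} (II). Under (b), Proposition \ref{rigid}(i) gives a contradiction. Under (c), Proposition \ref{lin growth} gives $a(t)\geq ct$ for large $t$, contradicting \eqref{weak} and \eqref{a vs ball}. Finally, (a) implies $|\Rm|\leq CS$, and hence (c). For $m\leq3$ this holds because $\Ric$ determines $\Rm$. For $m=4$ it is a theorem of Chan \cite{Chan2}: a complete non Ricci flat four dimensional gradient steady soliton with $S\to0$ at infinity satisfies $|\Rm|\leq CS$.

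\emph{Case} (I). After increasing $\alpha$, we may assume that $0<\alpha<\frac12$ and that $a(t)\leq t^\alpha$ for some arbitrarily large values of $t$. Fix $\beta,\beta'$ with $\alpha<\beta<\beta'<\frac12$. Then fix $\lambda\in(1,2]$ with $\beta'/\lambda>\beta$, and $K>8$ with $(8/K)^\beta\leq\frac12K^{-\alpha}$. We claim that there is $T$ such that
\be\label{step}
t\geq T\ \text{ and }\ a(t)\leq t^\alpha\quad\Longrightarrow\quad a(t/K)\leq\tfrac12K^{-\alpha}a(t).
\ee
Indeed, let $s\in[t/K,t/8]$. Then $a(4\lambda s)\leq t^\alpha$. If $T$ is large, Proposition \ref{level} gives $D(\lambda s)\leq Ct^\alpha$. By Lemma \ref{harnack} and \eqref{lower},
$$\min_{\{u=s\}}\omega\geq\Lambda(\lambda s)-\frac{D(\lambda s)^2}{(\lambda-1)^2s^2}\geq\frac1s\Big(\frac{\beta'}\lambda-Ct^{2\alpha-1}\Big)\geq\frac\beta s,$$
again if $T$ is large. Integrating the first inequality in \eqref{a} gives $a(t)\geq a(t/8)\geq(K/8)^\beta a(t/K)$. This proves \eqref{step}.

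Now take $t\geq T$ with $a(t)\leq t^\alpha$, and let $j$ be the integer with $K^{-j}t\in[T/K,T)$. Applying \eqref{step} $j$ times, we obtain
$$0<a(T/K)\leq a(K^{-j}t)\leq2^{-j}T^\alpha.$$
This is absurd, since $t$, and with it $j$, can be arbitrarily large.
\end{proof}

\section{Geometry of the level sets of $f$}

We begin with a Harnack inequality. It rests on the standard distance estimate for gradient curves of convex functions (compare \cite{Petrunin}).

\begin{lma}\label{harnack}
If $u$ is an exhaustion and $0<s<t$, then
$$\max_{\{u=t\}}\omega\leq\min_{\{u=s\}}\omega+\frac{D(t)^2}{(t-s)^2}.$$
\end{lma}

\begin{proof}
Let $u(x)=t$, $u(y)=s$ and $h=t-s$. For $0\leq\tau\leq h$ put $z_\tau=\psi_{h-\tau}(y)$. Then $u(z_\tau)=t-\tau$ and $|\na u|(z_\tau)\geq|\na u|(y)$. Let $\gamma:[0,1]\to M$ be a minimizing geodesic from $x$ to $z_\tau$. Convexity gives $\la\na u,\gamma'(1)\ra\geq u(z_\tau)-u(x)=-\tau$. By the first variation formula, for almost every $\tau$,
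$$\frac{d}{d\tau}d(x,z_\tau)^2\leq-\frac{2\la\na u,\gamma'(1)\ra}{|\na u|^2(z_\tau)}\leq\frac{2\tau}{|\na u|^2(y)}.$$
Integrating and using \eqref{convex}, we get
$$\frac{h^2}{|\na u|^2(x)}\leq d(x,y)^2\leq D(t)^2+\frac{h^2}{|\na u|^2(y)}.$$
The lemma follows from $\omega=|\na u|^{-2}-1$.
\end{proof}

Next, $u$ is almost affine on a minimizing geodesic if $S$ is small at its endpoints. This is the second variation argument of Hamilton \cite{Hamilton} and Perelman \cite[Lemma 8.3]{Perelman}.

\begin{lma}\label{affine}
There is $\delta_0=\delta_0(m)\in(0,\frac12)$ with the following property. If $\gamma:[0,\ell]\to M$ is a unit speed minimizing geodesic and $S\leq\delta_0$ at both endpoints, then
$$|(u\circ\gamma)'|\leq\frac{|u(\gamma(\ell))-u(\gamma(0))|}\ell+\frac1{10}\quad\text{on }[0,\ell].$$
\end{lma}

\begin{proof}
Let $R=40m$. Since $|\na\log S|\leq2$, we have $S\leq\delta_0e^{2R}$ within distance $R$ of the endpoints. If $\ell>2R$, the second variation inequality with the test function $\min\{1,s/R,(\ell-s)/R\}$ gives
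$$\int_0^\ell\Ric(\gamma',\gamma')\leq\frac{2(m-1)}R+2R\delta_0e^{2R}.$$
For $\ell\leq2R$ this is immediate. The right hand side is at most $\frac1{10}$ if $\delta_0$ is small. Since $(u\circ\gamma)''=\Ric(\gamma',\gamma')\geq0$, the lemma follows from the mean value theorem.
\end{proof}

Deruelle \cite{Deruelle} bounded the diameters of the level sets when $S\in L^1$, $S\to0$ and the curvature is bounded. The following estimate needs none of these assumptions.

\begin{prop}\label{level}
Suppose that \eqref{weak} holds. Then $u$ is an exhaustion, $S\to0$ at infinity, and there is $C$ such that
\be\label{diam}
D(t)\leq Ca(4t)\quad\text{whenever }t\geq C\text{ and }a(4t)\leq t/C.
\ee
\end{prop}

\begin{proof}
Let $\delta=\delta_0/14$. By Lemma \ref{vol and S} there is a point $o$ with $S(o)<\delta$. In Steps 1--3 we normalize $u$ by $u(o)=0$. Then all levels $t\geq0$ are regular. Put
$$v(t)=\frac{V(B_{4t}(o))}t.$$
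By Lemma \ref{vol and S} and \eqref{weak}, $\liminf_{t\to\infty}v(t)/t=0$. Below, $t\geq1/\delta$, and all constants are independent of $t$.

Let $\Omega\subset B_1(o)$ be a closed coordinate ball about $o$ in the hypersurface $\{u=0\}$, so small that $S<\delta$ on $\Omega$. Let $\mu$ be the area measure of $\Omega$, normalized to have mass one. For $y\in\Omega$, the curve $s\mapsto\psi_s(y)$ has speed between $1$ and $1+\delta$. Let $J_s$ be the Jacobian of $\psi_s|_\Omega$. By \eqref{expand}, $J_s$ is non-decreasing in $s$, and all singular values of $d(\psi_s|_\Omega)$ are at least $1$. So the operator norm satisfies
\be\label{J}
1\leq\|d(\psi_s|_\Omega)\|\leq J_s.
\ee
The tube $\bigcup_{t\leq s\leq2t}\psi_s(\Omega)$ lies in $B_{4t}(o)$. Hence
\be\label{Jv}
1\leq\int_\Omega J_t\,d\mu\leq Cv(t).
\ee
For $x\in M$ and $s\geq0$ define
$$q_x(s)=\min\Big\{\rho:\ \mu\{y\in\Omega:d(x,\psi_sy)\leq\rho\}\geq\tfrac23\Big\}.$$
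This function is $1$-Lipschitz in $x$ and $2$-Lipschitz in $s$.

\smallskip
\emph{Step 1. There is $x\in\{u=t\}$ with $q_x(t)\leq Cv(t)$.}

We use the Euclidean case of the segment inequality of \cite{CheegerColding}. Identify $\Omega$ with a Euclidean ball. By \eqref{J},
$$d(\psi_ty,\psi_ty')\leq C\int_0^1J_t((1-\tau)y+\tau y')\,d\tau.$$
Integrate over $\Omega\times\Omega$, changing variables in $y$ when $\tau\leq\frac12$ and in $y'$ when $\tau\geq\frac12$. By \eqref{Jv}, the mean of $d(\psi_ty,\psi_ty')$ is at most $Cv(t)$. Chebyshev's inequality gives the claim, with $x=\psi_ty$ for a suitable $y$.

\smallskip
\emph{Step 2. If $u(x)=t$ and $L:=q_x(t)\leq\delta t$, then $L\leq Cv(t)$.}

By \eqref{Jv} we may assume $L\geq100$. We have
$$d(o,x)\leq1+(1+\delta)t+L\leq(1+3\delta)t.$$
So \eqref{convex} gives $|\na u|\geq(1-2\delta)/(1+5\delta)\geq1-7\delta$ on $B=B_{2L}(x)$, and thus $S\leq\delta_0$ on $B$. In particular $u$ increases at rate at least $\frac12$ along the forward $\Phi$-trajectories from $B$. Hence the sets $\Phi_{8Lj}(B)$, for integers $0\leq j\leq t/(8L)$, are pairwise disjoint. They lie in $B_{4t}(o)$, and each has volume at least $V(B)$. Therefore
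\be\label{upper B}
V(B)\leq8Lv(t).
\ee

We now estimate, from above and from below, the volume of
$$E=\Big\{z:\ |u(z)-t|\leq\frac L{20},\ \ |d(x,z)-q_x(u(z))|<1\Big\}.$$
On $E$ we have $L/2\leq d(x,\cdot)<2L$. Let $\gamma$ be a unit speed minimizing geodesic from $x$ to a point $z\in E$. By Lemma \ref{affine}, $|(u\circ\gamma)'|\leq\frac15$. If $z'\in E$ lies on $\gamma$, then
$$d(z,z')\leq2+2|u(z)-u(z')|\leq2+\tfrac25d(z,z').$$
So $E$ meets each minimizing geodesic from $x$ in a set of diameter less than $4$. Let $\mathcal A(\theta,\rho)$ be the volume density in polar coordinates at $x$. Since $\rho^{1-m}\mathcal A$ is non-increasing up to the cut point, $\mathcal A(\theta,\rho)\leq\frac m\rho\int_0^\rho\mathcal A(\theta,\cdot)$. Together with \eqref{upper B} this gives
\be\label{upper E}
V(E)\leq\frac{8m}LV(B)\leq64m\,v(t).
\ee

For the lower bound, fix $s$ with $|s-t|\leq L/20$. Let $h:\Omega\to[-1,1]$ be the truncation of $y\mapsto d(x,\psi_sy)-q_x(s)$, and let $\Omega'=\{|h|<1\}$. Then $\psi_s(\Omega')\subset E\cap\{u=s\}$. We claim that $\int_{\Omega'}J_s\,d\mu\geq c$. If $\mu(\Omega')\geq\frac16$, this follows from $J_s\geq1$. Otherwise, the definition of $q_x(s)$ shows that $\mu\{h=1\}\geq\frac16$ and $\mu\{h=-1\}\geq\frac12$. Then the $L^1$ Poincar\'e inequality on $\Omega$ and \eqref{J} give
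$$c\leq\int_\Omega|dh|\,d\mu\leq\int_{\Omega'}J_s\,d\mu.$$
So each of these slices of $E$ has area at least $c$. By the coarea formula and $|\na u|\leq1$, we get $V(E)\geq cL$. Comparison with \eqref{upper E} completes Step 2.

\smallskip
\emph{Step 3. The function $u$ is an exhaustion.}

Let $C_0$ be a constant for which Steps 1 and 2 both hold. Take any $t\geq1/\delta$ with $C_0v(t)<\delta t$; such $t$ exist. The set
$$\{x:u(x)=t,\ q_x(t)\leq C_0v(t)\}=\{x:u(x)=t,\ q_x(t)<\delta t\}$$
is non-empty, and it is both closed and open in $\{u=t\}$. Its diameter is at most $2C_0v(t)$, because two subsets of $\Omega$ of measure at least $\frac23$ must meet. So it contains a compact component $P$ of $\{u=t\}$.

The set $U=\bigcup_{s>0}\psi_s(P)$ is open, connected and unbounded, and $U\cup P$ is closed. Thus $U$ is one of the at most two components of $M\setminus P$. Since $M$ has one end, $M\setminus U$ is compact. Hence $u$ is an exhaustion. If $u\geq t$ at some point of the open set $M\setminus(U\cup P)$, then the maximum of $u$ over $M\setminus U$ is attained in that open set. This would be a critical point with value at least $t$, which is impossible. So $\{u=t\}=P$, and its diameter is at most $2C_0v(t)$.

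\smallskip
\emph{Step 4. Conclusion.}

Return to the normalization $\min u=0$. The level called $t$ above is now $t'=t+u(o)$, and $B_{4t}(o)\subset\{u\leq4t'\}$. By \eqref{a}, $v(t)\leq5a(4t')$ for large $t$. So Step 3 yields \eqref{diam}. It also yields a sequence $t_j\to\infty$ with $D(t_j)/t_j\to0$. Since $\inf S=0$ and $S$ is non-increasing along $\psi_s$, we have $\min_{\{u=s\}}\omega\to0$ as $s\to\infty$. Lemma \ref{harnack} with $s=t_j/2$ now gives $\Lambda(t_j)\to0$. Hence $S\to0$ at infinity.
\end{proof}

The rest of this section is needed only for (II)(a) and (II)(c). We use Fukaya's description of limits with bounded curvature (\cite[\S\S3--4]{Fukaya}; see also \cite{Glickenstein} and \cite[\S5]{Lott}), in the following form.

Let $(M_i^m,g_i,x_i)$ be complete, with $|\na^j\Rm|\leq C_j$ on $B_{R_i}(x_i)$ for all $j\geq0$, where $R_i\to\infty$. Then a subsequence converges in the pointed Gromov--Hausdorff sense to a space $(X,x)$, and there is $r_0>0$ with the following properties. For each $y$ in a countable dense subset of $X$ containing $x$, there are points $y_i\to y$ such that the maps $\pi_i=\exp_{y_i}$ are local diffeomorphisms on the $r_0$-ball of $\R^m$. The metrics $\pi_i^*g_i$ converge smoothly on this ball, and the maps $\pi_i$ converge to a map $\pi$ onto $B_{r_0}(y)$. We call the ball with its limit metric a \emph{chart}. Moreover:
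\begin{enumerate}
\item[(F1)] The fibres of $\pi$ are closed submanifolds. Locally they are the orbits of a nilpotent Lie algebra of Killing fields. For $z'$ near $z$, the distance $d_X(\pi z,\pi z')$ equals the distance from $z'$ to the fibre through $z$.
\item[(F2)] If two points of charts have the same image in $X$, then one is mapped to the other by an isometry of neighborhoods which commutes with the maps to $X$.
\end{enumerate}

\begin{lma}\label{collapse}
Let $(M_i^m,g_i,x_i)$ be as above, with $\Ric\geq0$, $S(x_i)=1$ and injectivity radius at least $\varepsilon_i\in(0,1]$. Suppose that there are smooth functions $u_i$ with $u_i(x_i)=0$ such that $|\na u_i|\to1$ and $|\na^2u_i|\to0$ uniformly on $B_{R_i}(x_i)$. Then
$$\limsup_{i\to\infty}\varepsilon_i^{3-m}V(B_1(x_i))>0.$$
\end{lma}

\begin{proof}
Pass to a subsequence as above, along which $u_i$ also converges to a function on $X$. The lift $u_\infty$ of this function to any chart is constant on the fibres and has a parallel unit gradient $\nu$. In particular the fibres have dimension at most $m-1$. The charts have $\Ric\geq0$, and $S(z_0)=1$ at a point $z_0$ over $x$.

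\smallskip
\emph{Step 1. Some fibre has dimension at most $m-3$.}

Suppose not, and let $O$ be the fibre through $z_0$. If $\dim O=m-1$, then the metric near $z_0$ is a product $\R\times O$. We show that if $\dim O=m-2$, it is a product $\R^2\times O$.

Let $z$ be any point whose fibre has dimension $m-2$. Near $z$, let $\zeta$ be the signed distance to the hypersurface obtained by flowing this fibre along $\nu$. The Killing fields in (F1) preserve $u_\infty$ and $\zeta$. All fibres have dimension at least $m-2$, so near $z$ they coincide locally with the level sets of $(u_\infty,\zeta)$. Thus $e=\na\zeta$ is, up to sign, the only unit field orthogonal to $\nu$ and to the fibres. The isometries in (F2) preserve it up to sign.

Using (F2) and the uniform size of the charts, continue the geodesic with initial velocity $e(z)$ from chart to chart, for all positive and negative times. It stays orthogonal to $\nu$. It also stays orthogonal to the fibres, because its inner product with a Killing field is constant. So the fibres along it have dimension $m-2$, and with a suitable choice of signs it is an integral curve of $e$. By the Bochner formula, $H=\dv e$ satisfies
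$$H'=-|\na e|^2-\Ric(e,e)\leq-\frac{H^2}m$$
along this geodesic, on all of $\R$. This forces $H\equiv0$, and then $\na e(z)=0$. Applying this to all $z$ near $z_0$ gives the product structure.

In both cases $O$ has scalar curvature $1$ at $z_0$. On the other hand, near $z_0$ it carries a transitive nilpotent Lie algebra of Killing fields. Suppose that a member $Y$ of this algebra vanishes at $z_0$. The nilpotent map $\operatorname{ad}Y$ then induces on $T_{z_0}O$ the skew-symmetric map $-\na Y$. So $\na Y(z_0)=0$, and $Y=0$ on $O$ near $z_0$. Hence $O$ is locally a nilpotent Lie group with a left invariant metric. Such metrics have non-positive scalar curvature \cite[Theorem 3.1]{Milnor}, a contradiction.

\smallskip
\emph{Step 2. The volume bound.}

Let $z$ be a point of a chart whose fibre $O$ has dimension $k\leq m-3$, and put $z_i=\pi_i(z)$. By (F1), the functions $d(z_i,\pi_i(\cdot))^2$ converge uniformly near $z$ to $h=d(\cdot,O)^2$. The function $h$ is smooth near $z$, and its Hessian at $z$ is $2\Theta$, where $\Theta$ is the orthogonal projection onto $(T_zO)^\perp$.

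Smooth $d(z_i,\cdot)^2$ on $M_i$ by Riemannian convolution \cite{GreeneWu}. This operation commutes with local isometries. At a fixed small smoothing scale, the lifts to the chart converge smoothly near $z$ to the convolution of $h$. Letting the scale tend to zero slowly, we obtain smooth functions $h_i$ on $B_2(z_i)$ such that $h_i-d(z_i,\cdot)^2\to0$ uniformly and $h_i\circ\pi_i\to h$ in $C^2$ near $z$. Let $z_i'$ minimize $h_i$ on the closure of $B_1(z_i)$. Then $d(z_i,z_i')\to0$, so $z_i'$ is a critical point of $h_i$ for large $i$.

In normal coordinates at $z$, fix a small ball $G$ on which the coordinate Hessian of $h_i\circ\pi_i$ is within $\frac12$ of $2\Theta$ for large $i$. Let $\xi,\xi'\in G$ be distinct preimages of $z_i'$. Both are critical points of $h_i\circ\pi_i$. Integrating the Hessian along the segment between them gives
$$|\Theta(\xi-\xi')|\leq\tfrac14|\xi-\xi'|.$$
Also $|\xi-\xi'|\geq c\varepsilon_i$, since the short $\pi_i^*g_i$-geodesic between them projects to a geodesic loop. So the projections of these preimages to $T_zO\cong\R^k$ are $c\varepsilon_i$-separated. It follows that $z_i'$ has at most $C\varepsilon_i^{-k}$ preimages in $G$.

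Fix $\rho>0$ such that $G$ contains the ball of radius $4\rho$ about $z$. For large $i$, let $G_i$ be the $\pi_i^*g_i$-ball of radius $\rho$ about $z$. Each point of $B_\rho(z_i)$ has at most $C\varepsilon_i^{-k}$ preimages in $G_i$, because the lifts of a shortest path from that point to $z_i'$ have distinct endpoints in $G$. Hence
$$V(B_\rho(z_i))\geq c\varepsilon_i^kV(G_i)\geq c\varepsilon_i^{m-3}.$$
As $d(x_i,z_i)$ is bounded, the Bishop--Gromov inequality finishes the proof.
\end{proof}

\begin{prop}\label{lin growth}
Suppose that $u$ is an exhaustion, that $S\to0$ at infinity, and that \eqref{lower} and condition {\rm(c)} hold. Then $a(t)\geq ct$ for all large $t$.
\end{prop}

\begin{proof}
Since $S$ is a sum of sectional curvatures, (c) gives $|\Rm|\leq C(S+r^{-1})$ outside a compact set. By \eqref{linear} and \eqref{lower},
\be\label{Rm}
|\Rm|\leq C\Lambda(s)\quad\text{on }\{u\geq s\},\ \text{ for large }s.
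\ee
Deruelle \cite[\S2]{Deruelle} proved that a complete gradient steady soliton with $\Ric\geq0$, $S>0$, $S\to0$ and bounded curvature has positive injectivity radius. Let $i_0>0$ be a lower bound for the injectivity radius of $M$.

Let $t$ be large, and put $\rho=\rho(t)=\Lambda(t)^{-1/2}$. Then $\rho\to\infty$ as $t\to\infty$, and $\rho\leq\sqrt{3t}$. Choose $x_t\in\{u=t\}$ with $S(x_t)=\rho^{-2}$. Lemma \ref{barrier}, with $\kappa=2$, $k=3$ and $s=t-\rho^{3/2}\geq t/2$, gives
$$\Lambda(s)\leq Ce^{-t/4}+\frac1{\rho^2-3\rho^{3/2}-3T_0}\leq2\rho^{-2}.$$
By \eqref{Rm}, $|\Rm|\leq C\rho^{-2}$ on $\{u\geq s\}$. This set contains $B_{\rho^{3/2}}(x_t)$ and is mapped into itself by $\Phi_\tau$ for $\tau\geq0$. So the Ricci flow $g(\tau)=\Phi_{-\tau}^*g$ satisfies the same curvature bound on it for all $\tau\leq0$, and $g(\tau)\geq g$ for these times. Shi's local estimates (\cite{Shi}; see also \cite[\S13]{Hamilton}) give
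\be\label{Shi}
|\na^j\Rm|\leq C_j\rho^{-j-2}\quad\text{on }B_{\rho^{3/2}/2}(x_t).
\ee

Consequently Lemma \ref{collapse} applies to $(M,\rho^{-2}g,x_t)$ along every sequence $t\to\infty$, with the functions $(u-t)/\rho$ and with $\varepsilon=i_0/\rho$. It follows that $V(B_\rho(x_t))\geq c\rho^3$ for all large $t$. By \eqref{Shi}, $S\geq\frac12\rho^{-2}$ on $B_{c\rho}(x_t)$. Using the Bishop--Gromov inequality and $|\na u|\leq1$, we conclude that
$$a(t+\rho(t))-a(t-\rho(t))\geq\int_{B_\rho(x_t)}S\geq c\rho(t).$$
The intervals $(\tau-\rho(\tau),\tau+\rho(\tau))$ with $\tau\in[t,2t]$ cover $[t,2t]$ and lie in $(0,3t)$. By the Vitali covering lemma, some finite disjoint subfamily has total length at least $t/3$. Summing over it gives $a(3t)\geq ct$.
\end{proof}

\section{Proof of Corollary \ref{volume gap} and Theorem \ref{pointwise}}

\begin{proof}[Proof of Corollary \ref{volume gap}]
By Theorem \ref{main}(I), $r^{\varepsilon-1/2}\int_{B_r}S\to\infty$. If one of (a), (b), (c) holds, then Theorem \ref{main}(II) gives $\int_{B_r}S\geq cr$ for large $r$. Both assertions now follow from the first inequality in Lemma \ref{vol and S}.
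\end{proof}

\begin{proof}[Proof of Theorem \ref{pointwise}]
Choose $r_1$ with $\max_{\partial B_{r_1}}S<S(p_0)$. Since $S$ is non-decreasing along the flow of $-\na u$, the trajectory from $p_0$ stays in $B_{r_1}$. It therefore accumulates at a point of $Z$. The set $Z=\{S=1\}$ is connected and does not meet $\partial B_{r_1}$. So it is a non-empty compact subset of $B_{r_1}$, and $u$ is an exhaustion.

Let $r\geq r_1$. A point with $u=r+u(p_0)$ lies outside $B_r$. Its trajectory under $-\na u$ accumulates on $Z$, and hence meets $\partial B_r$. Therefore
$$\Lambda(r+u(p_0))\leq\max_{\partial B_r}S.$$
It follows that $\liminf_{t\to\infty}t\Lambda(t)<1/\kappa$ for some $\kappa>\kappa_0$. Since $2|\Ric|^2\leq\kappa S^2$ outside a compact set, Proposition \ref{dichotomy} shows that $M$ is a cigar bundle.
\end{proof}

\end{document}
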